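# Schatten classes and Weyl's law on compact Lie groups without invariance or ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Ruzhansky proved that an invariant operator on a compact group belongs to the Schatten class $\mathcal S_r$ if and only if its matrix symbol is $r$-summable. We prove this criterion, for all $0<r\le\infty$, for the sum of an arbitrary invariant operator and an arbitrary operator in a Hörmander class $\Psi^m_{\rho,\delta}$, $\delta<\rho$, on a compact Lie group. No ellipticity is assumed. The criterion follows from a two-sided comparison between the singular values of the operator and those of its symbol, which also characterises membership in every quasi-Banach ideal. We further prove Weyl's law, with the exact constant, for every operator in $\Psi^m_{\rho,\delta}$ whose counting function varies regularly with non-zero index. The condition $\delta<\rho$ is sharp.

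## 1. Introduction

Let $G$ be a compact connected Lie group of dimension $n\ge1$, with normalised Haar measure. An operator $A$ defined on trigonometric polynomials has the matrix symbol $\sigma_A(x,\xi)=\xi(x)^*(A\xi)(x)$, and
$$Af(x)=\sum_{[\xi]\in\widehat G}d_\xi\operatorname{Tr}\big(\xi(x)\sigma_A(x,\xi)\widehat f(\xi)\big).$$
We call $A$ *invariant* if $\sigma_A$ does not depend on $x$. We write $\Psi^m_{\rho,\delta}$ for the global Hörmander classes of [RT, RTW, F], recalled in §2. Put
$$\|\sigma\|_r^r=\int_G\sum_{[\xi]}d_\xi\|\sigma(x,\xi)\|_{\mathcal S_r}^r\,dx,\qquad \|\sigma\|_\infty=\sup_{x,\xi}\|\sigma(x,\xi)\|_{op}.$$
We study the equivalence
$$A\in\mathcal S_r(L^2(G))\iff\|\sigma_A\|_r<\infty, \tag{1.1}$$
where $\mathcal S_\infty$ denotes the bounded operators.

### Previous results

* Delgado and Ruzhansky [DR, Theorem 3.5] proved (1.1) for **invariant** operators, on any compact group. They also proved it for general operators when $r=2$.
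* Cardona, Chatzakou, Ruzhansky and Toft [CCRT, Theorem 1.1] proved (1.1) for **elliptic** operators in $\Psi^m_{\rho,\delta}$, $\delta<\rho$. In that case both sides reduce to $m<-n/r$. They also gave order criteria for classical operators, and sufficient conditions for general ones. They record necessary and sufficient conditions in the non-elliptic case as an open problem. Their Open Problem 1.4 asks whether $A\in\mathcal S_r$ still forces $m<-n/r$.
* For **scalar** symbols in the Weyl–Hörmander calculus on $\mathbb R^n$, Buzano and Toft [BT] proved the analogue of (1.1) for $r\ge1$. For $r<1$, sufficient conditions are given in [T, BCPT].
* Weyl's law for compact pseudo-differential operators is known under structural hypotheses on the symbol. These include a homogeneous principal part (Birman and Solomyak, see [P], and [MXZ] for operator-valued classical symbols), control by a suitable weight [DaR], and variable-order powers of an elliptic symbol [KN].

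### New results

Let $N(\lambda;A)$ be the supremum of the dimensions of spaces of trigonometric polynomials on which $\|Af\|>\lambda\|f\|$ for $f\ne0$. For compact $A$, this is the number of singular values exceeding $\lambda$. Its counterpart for the symbol is
$$\nu(\lambda;A)=\int_G\sum_{[\xi]}d_\xi\,\#\{i:s_i(\sigma_A(x,\xi))>\lambda\}\,dx .$$
Set
$$\mu_A(t)=\inf\{\lambda>0:N(\lambda;A)\le t\},\qquad \mu_\sigma(t)=\inf\{\lambda>0:\nu(\lambda;A)\le t\}.$$
Thus $\mu_A(0),\mu_A(1),\dots$ are the singular values of $A$.

**Except in Theorem D, we assume $0\le\delta<\rho\le1$ and $m\in\mathbb R$.**

**Theorem A.** *Let $A=B+P$, where $B$ is any invariant operator and $P\in\Psi^m_{\rho,\delta}$. Then (1.1) holds for every $0<r\le\infty$.*

*More generally, let $\mathcal I$ be a two-sided ideal of compact operators containing some $\mathcal S_p$, $p>0$. Then $A\in\mathcal I$ if and only if $\operatorname{diag}(\mu_\sigma(k))_{k\ge0}\in\mathcal I$.*

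By the Aoki–Rolewicz theorem, this covers every non-zero quasi-Banach ideal of compact operators, including the weak Schatten and Lorentz ideals. Theorem A is a consequence of the following estimate.

**Theorem B.** *Let $A=B+P$ be as above and let $0<\varepsilon\le1$. There are constants $C$ and $\Lambda$ such that, for all $\lambda>0$,*
$$N(C\lambda;A)\le C\nu(\lambda;A)+C\lfloor(\Lambda/\lambda)^\varepsilon\rfloor,\qquad 
\nu(C\lambda;A)\le CN(\lambda;A)+C\lfloor(\Lambda/\lambda)^\varepsilon\rfloor .$$
*The constant $C$ depends only on $G,m,\rho,\delta,\varepsilon$. The constant $\Lambda$ is independent of $B$ and uniform for $P$ in bounded subsets of $\Psi^m_{\rho,\delta}$.*

Some error term is necessary, since a smoothing operator of rank one can have $\nu(\lambda;A)\to\infty$ as $\lambda\to0$.

**Theorem C (Weyl's law).** *Let $A\in\Psi^m_{\rho,\delta}$. Let $w>0$ be measurable, and suppose that for some $p>0$ and all $c>0$ we have $w(c\lambda)/w(\lambda)\to c^{-p}$ as $\lambda\to0$. Then*
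$$\limsup_{\lambda\to0}\frac{N(\lambda;A)}{w(\lambda)}=\limsup_{\lambda\to0}\frac{\nu(\lambda;A)}{w(\lambda)} .$$
*If this number is finite, the lower limits are also equal. In particular, $N(\lambda;A)\sim w(\lambda)$ if and only if $\nu(\lambda;A)\sim w(\lambda)$.*

For example, one may take $w(\lambda)=c\lambda^{-p}|\log\lambda|^q$ for small $\lambda$. No homogeneity or non-degeneracy of the symbol is required.

**Theorem D (sharpness).** *Let $G=\mathbb T$, $0\le\rho\le\delta\le1$ and $0<r<\infty$, $r\neq2$. Then each of the two implications in (1.1) fails for some operator in $\bigcap_{\varepsilon>0}\Psi^{-1/r+\varepsilon}_{\rho,\delta}$.*

The last result answers Open Problem 1.4 of [CCRT] in the negative and identifies the correct exponent.

**Theorem E.** *Let $0<r<\infty$ and $m_0=-n(\rho-\delta)/r$. If $A\in\Psi^m_{\rho,\delta}\cap\mathcal S_r$, then*
$$\sup_x\|\sigma_A(x,\xi)\|_{op}=O(\langle\xi\rangle^{m_0+\varepsilon})\quad\text{for every }\varepsilon>0.$$
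*On $\mathbb T^n$ there is a non-elliptic operator in $\Psi^{m_0}_{\rho,\delta}\cap\mathcal S_r$ that belongs to no class of lower order.*

The case $P=0$ of Theorem A is the criterion of [DR]. The case $B=0$ with $P$ elliptic is the criterion of [CCRT]. To my knowledge, Theorem A for $r<1$ and Theorems B and C are new even on the circle.

**Method.** We use local polynomial interpolation in $x$ in two ways. It expresses $A$ through a bounded number of operators with frozen coefficients. It also expresses a frozen operator through a bounded number of *translates of $A$ itself*. Averaging over $G$ then compares the counting functions. No convexity is used, and the dimensions $d_\xi$ never enter the constants.

Freezing coefficients is a standard device [RT]. Scalar interpolation inequalities for derivatives play a related role in [BT]. The limiting argument in §5 follows the pattern of the Birman–Solomyak perturbation lemma (see [P]).

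## 2. Preliminaries

### Symbols

Fix an Ad-invariant inner product on the Lie algebra $\mathfrak g$ and an orthonormal basis $X_1,\dots,X_n$ of left-invariant vector fields. The operator $J=(1-\sum X_i^2)^{1/2}$ has symbol $\langle\xi\rangle I$.

Fix a faithful unitary representation $\pi$ and put $q_{ij}=\pi_{ij}-\delta_{ij}$. For a monomial $q^\alpha$ in these functions, define $\Delta^\alpha\widehat k=\widehat{q^\alpha k}$. Then $A\in\Psi^m_{\rho,\delta}$, or $\sigma_A\in S^m_{\rho,\delta}$, means that
$$\|X_x^\beta\Delta^\alpha\sigma_A(x,\xi)\|_{op}\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}\quad\text{for all }\alpha,\beta.$$
We use two standard facts, for which see [F, RT].

**(F1)** The pointwise product $S^m_{\rho,\delta}\times S^0_{1,0}\to S^m_{\rho,\delta}$ is continuous. If $\sup_{t\ge1}t^k|\chi^{(k)}(t)|<\infty$ for all $k\ge0$, then $\chi(\langle\xi\rangle)I\in S^0_{1,0}$, with seminorms controlled by these suprema.

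**(F2)** $\sum_{\langle\xi\rangle\le R}d_\xi^2\le CR^n$.

We also need the following inequality for irreducible representations:
$$\zeta\subset\xi\otimes\eta\ \Longrightarrow\ |\langle\zeta\rangle-\langle\xi\rangle|\le\langle\eta\rangle. \tag{2.1}$$
Indeed, if $v$ is a unit vector in the space of $\zeta$, then $(v,d\zeta(X_1)v,\dots,d\zeta(X_n)v)$ has norm $\langle\zeta\rangle$. Now use $d\zeta=d\xi\otimes1+1\otimes d\eta$ and the triangle inequality.

### Kernels and translations

We write $Tf(x)=\int k_x(y^{-1}x)f(y)\,dy$, where $\widehat{k_x}=\sigma_T(x,\cdot)$, and call $k$ the kernel of $T$. For $z,g\in G$, define:

* $T_z$, the invariant operator with kernel $k_z$;
* $T^g$, the operator with kernel $x\mapsto k_{gx}$.

If $U_gf(x)=f(gx)$, then $T^g=U_gTU_g^{-1}$, and $U_g$ commutes with $T_z$. Hence, for bounded operators and measurable $E\subset G$,
$$N(\lambda;1_{gE}T)=N(\lambda;1_ET^g),\qquad N(\lambda;1_{gE}T_z)=N(\lambda;1_ET_z). \tag{2.2}$$

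By Peter–Weyl, $T_z$ is the direct sum of the matrices $\sigma_T(z,\xi)$, each repeated $d_\xi$ times. Therefore
$$\nu(\lambda;T)=\int_GN(\lambda;T_z)\,dz. \tag{2.3}$$
All counting functions integrated below are lower semicontinuous in the group variables, and so are measurable.

For $k\in C^\infty(G;L^2(G))$, put
$$[T]_D=\max_{|\beta|\le D}\sup_x\|X_x^\beta k_x\|_{L^2}.$$
For any measurable kernel, the Hilbert–Schmidt bound gives
$$\|T\|,\ \|T_z\|\le\sup_x\|k_x\|_{L^2}. \tag{2.4}$$

### Counting functions

We use the following standard consequences of the min–max principle.

* $N(\lambda+\lambda';T+T')\le N(\lambda;T)+N(\lambda';T')$ (Ky Fan's inequality).
* $N(ab\lambda;UTV)\le N(\lambda;T)$ if $\|U\|\le a$ and $\|V\|\le b$.
* $N(\lambda;T)\le\operatorname{rank}T$, and $N(\lambda;T)=0$ if and only if $\|T\|\le\lambda$.
* $N$ is additive on orthogonal sums, that is, sums with $T_i^*T_j=T_iT_j^*=0$ for $i\ne j$.

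Ky Fan's inequality also holds for unbounded operators, because $N(\lambda;T)=\sup_RN(\lambda;T1_{[1,R]}(J))$. By (2.3), it holds for $\nu$ as well.

Throughout, **$(\mathcal N,\mathcal N')$ denotes either $(N,\nu)$ or $(\nu,N)$.**

## 3. Operators with short-range kernels

Give $G$ the bi-invariant metric $d(x,y)=\|\pi(x)-\pi(y)\|_{HS}$, which is comparable to the Riemannian distance. Let $|x|=d(x,e)$ and $b_h=\{|x|\le h\}$. Then $|b_h|\asymp h^n$ for $0<h\le1$. Let $E^h$ denote the closed $h$-neighbourhood of $E$.

Call $T$ **$h$-local** if its kernel lies in $C^\infty(G;L^2(G))$ and every $k_x$ is supported in $b_h$. In that case each $T_z$ is also $h$-local, and $1_ET=1_ET1_{E^h}$. So if the sets $E_i$ have mutual distances greater than $2h$, the operators $1_{E_i}T$ are orthogonal, and
$$\sum_iN(\lambda;1_{E_i}T)=N(\lambda;1_{\bigcup E_i}T)\le N(\lambda;T). \tag{3.1}$$

Define the averaged local counting function
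$$L(\lambda;T)=\frac1{|b_h|}\int_GN(\lambda;1_{gb_h}T)\,dg .$$

**Lemma 3.1.** *There is $C_0=C_0(G)$ such that, for $0<h\le1$, every $h$-local $T$ and every measurable $E\subset G$,*
$$L(\lambda;T)\le C_0N(\lambda;T),\qquad \int_GN(C_0\lambda;1_{gE}T)\,dg\le C_0|E^h|\,L(\lambda;T).$$
*In particular, $N(C_0\lambda;T)\le C_0L(\lambda;T)$.*

*Proof.* A maximal $5h$-separated set $\{x_i\}\subset G$ has at least $c/|b_h|$ points. Apply (3.1) to the balls $gx_ib_h$ and integrate in $g$. This proves the first inequality.

For the second, let $\{x_i\}$ be a maximal $h$-separated subset of $E$. It has at most $C|E^h|/|b_h|$ points, and we can partition $E$ into measurable sets $E_i\subset x_ib_h$.

Each $x_i$ has a bounded number of the other points within distance $5h$. We can therefore colour the points with $C_1=C_1(G)$ colours so that points of the same colour are more than $5h$ apart. Apply Ky Fan's inequality across the colours and (3.1) within each colour:
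$$N(C_1\lambda;1_{gE}T)\le\sum_iN(\lambda;1_{gE_i}T)\le\sum_iN(\lambda;1_{gx_ib_h}T).$$
Integrate in $g$. The last assertion is the case $E=G$. ∎

Fix an integer $D\ge1$. In the rest of this section, constants depend only on $G$ and $D$. Let $M$ be the dimension of the space of polynomials of degree less than $D$ on $\mathfrak g$.

**Lemma 3.2.** *There are $h_*\in(0,1]$ and $C$ with the following property. For $0<h\le h_*$, there are points $g_1,\dots,g_M\in G$ and continuous functions $c_a,c_a'$ on $b_h$ satisfying*
$$|c_a|,|c'_a|\le C,\qquad |c_a(x)-c_a(e)|\le C|x|/h,$$
*such that, for every smooth Hilbert-space-valued function $F$ on $G$ and every $x\in b_h$,*
$$\Big\|F(x)-\sum_ac_a(x)F(g_a)\Big\|\le Ch^D\|F\|_{C^D}, \tag{3.2}$$
$$\Big\|F(e)-\sum_ac'_a(x)F(g_ax)\Big\|\le Ch^D\|F\|_{C^D}. \tag{3.3}$$

*Proof.* Choose nodes $v_1,\dots,v_M\in\mathfrak g$ at which interpolation by polynomials of degree less than $D$ is uniquely solvable. Let $\ell_a$ be the Lagrange polynomials, and set $g_a=\exp(hv_a)$.

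For small $h$, each $x\in b_h$ can be written as $x=\exp(hu)$ with $|u|\le C|x|/h$. On any fixed bounded set, the function $v\mapsto F(\exp hv)$ differs from its Taylor polynomial $p$ of degree $D-1$ by at most $Ch^D\|F\|_{C^D}$. Since $p(u)=\sum\ell_a(u)p(v_a)$, we obtain (3.2) with $c_a(x)=\ell_a(u)$. These functions satisfy the stated bounds.

By the Baker–Campbell–Hausdorff formula, $g_ax=\exp(h(u+v_a'))$ with $|v'_a-v_a|\le Ch$. For small $h$, the interpolation determinant of the nodes $v'_a$ stays away from zero. Their Lagrange polynomials $\ell'_a$ therefore have uniformly bounded coefficients. Interpolating the polynomial $p(u+\cdot)$ gives
$$p(0)=\sum_a\ell'_a(-u)\,p(u+v'_a).$$
This proves (3.3) with $c'_a(x)=\ell'_a(-u)$. ∎

**Proposition 3.3.** *If $T$ is $h$-local, $h\le h_*$ and $\lambda\ge h^D[T]_D$, then*
$$\mathcal N(C\lambda;T)\le C\mathcal N'(\lambda;T).$$

*Proof.* Apply Lemma 3.2 to $F(x)=k_{gx}$. Since the $X_i$ are left-invariant, $\|F\|_{C^D}=[T]_D$. By (2.4), we have in operator norm
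$$1_{b_h}T^g=\sum_ac_a1_{b_h}T_{gg_a}+O(\lambda),\qquad 1_{b_h}T_g=\sum_ac'_a1_{b_h}T^{gg_a}+O(\lambda).$$
Consequently,
$$N(C\lambda;1_{b_h}T^g)\le\sum_aN(\lambda;1_{b_h}T_{gg_a}),\qquad N(C\lambda;1_{b_h}T_g)\le\sum_aN(\lambda;1_{b_h}T^{gg_a}).$$
Integrating in $g$ and using (2.2), we get
$$L(C\lambda;T)\le M\int L(\lambda;T_z)\,dz,\qquad\int L(C\lambda;T_z)\,dz\le ML(\lambda;T).$$
Now apply Lemma 3.1 to $T$ and to each $T_z$, and use (2.3). ∎

For Theorem C we need a version with leading constant one. For $K\ge1$, put
$$\mathcal E_K(\tau;T)=K^{-1}\nu(\tau;T)+\nu(K\tau;T).$$

**Proposition 3.4.** *Let $T$ be $h$-local, $K^2h\le h_*$ and $\tau\ge(K^2h)^D[T]_D$. Then, for all $\lambda>0$,*
$$\mathcal N(\lambda+C\tau;T)\le\mathcal N'(\lambda;T)+C\mathcal E_K(\tau;T),$$
*where $C$ is independent of $K$.*

*Proof.* **Step 1: cutting $G$ into cells.** The map $\pi$ embeds $(G,d)$ isometrically in a Euclidean space. Take a grid of cubes of diameter $Kh$ in that space. Under a uniformly random shift of the grid, a given point lies within $3h$ of the walls with probability at most $C/K$. By Fubini, we can fix a shift for which the set of such points of $G$ has Haar measure at most $C/K$.

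Let $E$ be the set of points of $G$ within $2h$ of the walls, so that $|E^h|\le C/K$. The cubes partition $G\setminus E$ into non-empty sets $Q_i$ of diameter at most $Kh$, with mutual distances greater than $2h$. Pick $z_i\in Q_i$ and set $Q_i'=z_i^{-1}Q_i\subset b_{Kh}$. Define
$$\Sigma_N(\lambda)=\sum_i\int N(\lambda;1_{Q'_i}T^g)\,dg,\qquad \Sigma_\nu(\lambda)=\sum_i\int N(\lambda;1_{Q'_i}T_g)\,dg .$$
By (2.2) and (3.1),
$$\Sigma_N(\lambda)=\int N(\lambda;1_{G\setminus gE}T)\,dg,\qquad \Sigma_\nu(\lambda)=\int N(\lambda;1_{G\setminus E}T_z)\,dz.$$
Lemma 3.1 and Proposition 3.3 show that both $\int N(C\tau;1_{gE}T)\,dg$ and $\int N(C\tau;1_ET_z)\,dz$ are at most $CK^{-1}\nu(\tau;T)$. Hence, for $\mathcal N=N$ and for $\mathcal N=\nu$,
$$\Sigma_{\mathcal N}(\lambda)\le\mathcal N(\lambda;T),\qquad \mathcal N(\lambda+C\tau;T)\le\Sigma_{\mathcal N}(\lambda)+CK^{-1}\nu(\tau;T). \tag{3.4}$$

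**Step 2: freezing on each cell.** Apply (3.2) at radius $K^2h$ to $F(x)=k_{gx}$, once at $x\in Q'_i$ and once at $e$, and subtract. This gives
$$1_{Q'_i}(T^g-T_g)=\sum_a\big(c_a-c_a(e)\big)1_{Q'_i}T_{gg_a}+O(\tau).$$
On $Q_i'$ we have $|c_a-c_a(e)|\le C/K$. Therefore
$$N\big(C\tau;1_{Q'_i}(T^g-T_g)\big)\le\sum_aN(K\tau;1_{Q'_i}T_{gg_a}).$$
After summing in $i$ and integrating in $g$, the right side becomes $M\Sigma_\nu(K\tau)\le M\nu(K\tau;T)$. By Ky Fan's inequality,
$$\Sigma_{\mathcal N}(\lambda+C\tau)\le\Sigma_{\mathcal N'}(\lambda)+M\nu(K\tau;T).$$
Combining this with (3.4) proves the proposition. ∎

## 4. Proofs of Theorems A and B

In §§4–5, $C$ depends only on $G,m,\rho,\delta,\varepsilon$. Constants denoted by $\Lambda$ may also depend on the cutoffs and the auxiliary parameters. They may depend on the symbol too, but are uniform on bounded subsets of $S^m_{\rho,\delta}$.

### 4.1. Dyadic pieces

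Let $A\in\Psi^m_{\rho,\delta}$. Let $I\subset(-1,1)$ be an open interval, and let $\psi\in C_c^\infty(I)$ with $0\le\psi\le1$. For $j\ge0$, put
$$\psi_j=\psi(\log_2J-j),\qquad \Pi_j=1_I(\log_2J-j).$$
Let $\delta<\theta<\rho$, $0<c\le1$ and $h_j=c2^{-j\theta}$. Let $k^j$ be the kernel of $A\psi_j$, and let $W_j$ be the $h_j$-local operator with kernel $k^j_x(y)1_{b_{h_j}}(y)$.

**Lemma 4.1.** *For all $D$ and all $a>0$,*
$$[W_j]_D\le\Lambda2^{j(m+n/2+\delta D)},\qquad [A\psi_j-W_j]_0\le\Lambda2^{-ja},\qquad\|(1-\Pi_j)A\psi_j\|\le\Lambda2^{-ja}.$$

*Proof.* By (F1), the operators $A\psi_j$ form a bounded set in $\Psi^m_{\rho,\delta}$. By (2.1), the Fourier transform of $q^\alpha k^j_x$ is supported where $\langle\xi\rangle\asymp2^j$, with constants depending on $\alpha$. Plancherel's formula and (F2) give
$$\|q^\alpha X_x^\beta k_x^j\|_{L^2}\le\Lambda2^{j(m+n/2-\rho|\alpha|+\delta|\beta|)}. \tag{4.1}$$
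Taking $\alpha=0$ proves the first estimate.

Since $|y|^2=\sum_{|\alpha|=1}|q^\alpha(y)|^2$, (4.1) also gives, for every $l$,
$$\|k_x^j1_{G\setminus b_{h_j}}\|_{L^2}\le\Lambda2^{j(m+n/2-l(\rho-\theta))}.$$
This proves the second estimate.

For the third, project $k^j_x(y)$ in the variable $x$ onto the representations $\eta$ with $\langle\eta\rangle\le c'2^j$. Since $\operatorname{supp}\psi$ is compact in $I$, (2.1) shows that for small $c'=c'(\psi,I)$ the resulting operator has range inside that of $\Pi_j$. The remainder has Hilbert–Schmidt norm at most
$$(c'2^j)^{-2l}\|J_x^{2l}k^j\|_{L^2(G\times G)}\le\Lambda2^{j(m+n/2-2l(1-\delta))}.$$
Since $\delta<1$, it suffices to take $l$ large. ∎

### 4.2. Reassembling the pieces

Take $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. By (F1), the operators $A\chi(J/R)$, $R\ge1$, form a bounded set in $\Psi^m_{\rho,\delta}$. Their counting functions $N$ and $\nu$ are at most those of $A$, and converge to them as $R\to\infty$. So, in proving inequalities with uniform constants, **we may assume that $\sigma_A$ has finite support in $\xi$.**

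Fix
$$\theta=(\rho+\delta)/2,\qquad a=n/\varepsilon\ge1,$$
and an integer $D\geq1$ with $D(\theta-\delta)\ge m+n/2+a$. Given $K\ge1$, take $c=h_*/K^2$. By Lemma 4.1, for a suitable $\Lambda$,
$$(K^2h_j)^D[W_j]_D,\quad [A\psi_j-W_j]_0,\quad\|(1-\Pi_j)A\psi_j\|\ \le\ \Lambda2^{-ja}. \tag{4.2}$$

Given $\tau>0$, let $j_0\ge0$ be the least integer with $\Lambda2^{-j_0a}\le\tau$. For $j\ge j_0$, Propositions 3.3 and 3.4 apply to $W_j$ at every level at least $\tau$.

Write $\omega(\tau)=\lfloor(\Lambda/\tau)^\varepsilon\rfloor$. If $j_0\ge1$, the integer $2^{(j_0-1)n}$ is at most $\omega(\tau)$. So (F2) gives, for all $s>0$,
$$\mathcal N\Big(s;A\sum_{j<j_0}\psi_j\Big)\le\operatorname{rank}\sum_{j<j_0}\psi_j\le C\omega(\tau). \tag{4.3}$$

Let $\mathcal J$ be a set of integers $j\ge j_0$ for which the intervals $I+j$ are disjoint, and put $\Phi=\sum_{j\in\mathcal J}\psi_j$. We claim that, for all $s>0$,
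$$\mathcal N(s+4\tau;A\Phi)\le\sum_{j\in\mathcal J}\mathcal N(s;W_j),\qquad \sum_{j\in\mathcal J}\mathcal N(s+4\tau;W_j)\le\mathcal N(s;A\Phi)\le\mathcal N(s;A). \tag{4.4}$$

For $\mathcal N=N$, note that the sum $\sum_{j\in\mathcal J}\Pi_jA\psi_j$ is orthogonal. By (4.2), it differs in norm from $A\Phi$ by at most $\sum_{j\ge j_0}\Lambda2^{-ja}\le2\tau$. Each of its terms differs from the corresponding $W_j$ by at most $2\tau$. This gives (4.4).

For $\mathcal N=\nu$, apply the same argument to the orthogonal sum $A_z\Phi=\sum A_z\psi_j$, using $\|A_z\psi_j-(W_j)_z\|\le\tau$, and integrate in $z$.

### 4.3. Theorem B when $B=0$

Take $K=1$, $\tau=\lambda$ and $I=(-1,1)$. Choose $\psi$ with $\sum_{j\in\mathbb Z}\psi(t-j)=1$, so that $\sum_{j\ge0}\psi_j$ is the identity.

Let $\mathcal J$ consist of the even integers $j\ge j_0$, or of the odd ones. By (4.4) and Proposition 3.3,
$$\mathcal N\big((5C+4)\lambda;A\Phi\big)\le\sum_{j\in\mathcal J}\mathcal N(5C\lambda;W_j)\le C\sum_{j\in\mathcal J}\mathcal N'(5\lambda;W_j)\le C\mathcal N'(\lambda;A).$$
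Add the even part, the odd part and the low-frequency part (4.3), using Ky Fan's inequality. This yields
$$\mathcal N(C\lambda;A)\le C\mathcal N'(\lambda;A)+C\omega(\lambda). \tag{4.5}$$

### 4.4. Adding an arbitrary invariant operator

Let $A=B+P$. The operators
$$A-A_z=P-P_z,\qquad A-A^g=P-P^g\qquad(z,g\in G)$$
form a bounded subset of $\Psi^m_{\rho,\delta}$. Hence (4.5) applies to them with a common $\Lambda$, independent of $B$. Set
$$\Omega(\lambda)=\iint N(\lambda;A_x-A_z)\,dx\,dz=\int\nu(\lambda;A-A^g)\,dg=\int\nu(\lambda;A-A_z)\,dz .$$
The first expression gives $\Omega(2\lambda)\le2\nu(\lambda;A)$. Since $N(\lambda;A^g)=N(\lambda;A)$, the second expression and (4.5) give
$$\Omega(2C\lambda)\le C\int N(2\lambda;A-A^g)\,dg+C\omega(\lambda)\le2CN(\lambda;A)+C\omega(\lambda).$$
The third expression and (4.5) now give, with a larger $C$,
$$\int N(C\lambda;A-A_z)\,dz\le C\min\{N(\lambda;A),\nu(\lambda;A)\}+C\omega(\lambda).$$
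Finally, apply Ky Fan's inequality to $A=A_z+(A-A_z)$ and to $A_z=A-(A-A_z)$, and integrate in $z$:
$$\mathcal N\big((C+1)\lambda;A\big)\le\mathcal N'(\lambda;A)+\int N(C\lambda;A-A_z)\,dz.$$
This proves Theorem B. ∎

### 4.5. Proof of Theorem A

For $\lambda>\Lambda$ the error term in Theorem B vanishes. Hence
$$\|A\|\le C(\|\sigma_A\|_\infty+\Lambda),\qquad\|\sigma_A\|_\infty\le C(\|A\|+\Lambda).$$
This settles the case $r=\infty$.

For $r<\infty$, we have
$$\|A\|_{\mathcal S_r}^r=r\int_0^\infty\lambda^{r-1}N(\lambda;A)\,d\lambda,\qquad\|\sigma_A\|_r^r=r\int_0^\infty\lambda^{r-1}\nu(\lambda;A)\,d\lambda .$$
Finiteness of the first integral forces $A$ to be bounded and compact, because $N$ is monotone and integer-valued. If $\varepsilon<r$, then $\int_0^\infty\lambda^{r-1}\omega(\lambda)\,d\lambda\le\Lambda^r/(r-\varepsilon)$. So (1.1) follows by integrating Theorem B.

For a general ideal, Theorem B gives, for $t\ge1$,
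$$\mu_A(2Ct)\le C\big(\mu_\sigma(t)+\Lambda t^{-1/\varepsilon}\big),\qquad\mu_\sigma(2Ct)\le C\big(\mu_A(t)+\Lambda t^{-1/\varepsilon}\big).$$
By the case $r=\infty$, $\mu_A(0)$ is finite exactly when $\mu_\sigma(0)$ is. The sequences whose diagonal operators belong to $\mathcal I$ form a vector space. This space is closed under domination and under repeating every term a fixed number of times. It contains $((k+1)^{-1/\varepsilon})_{k\ge0}$ when $\varepsilon<p$. The assertion follows. ∎

**Remark.** Let $G$ be any compact group, and let $G/H$ be a connected Lie quotient. Theorems A and B remain true when $B$ is invariant on $G$ and $P\in\Psi^m_{\rho,\delta}(G/H)$ is extended by zero to $L^2(G/H)^\perp$. Indeed, both counting functions split along this decomposition, and they coincide on the orthogonal complement. Thus the theorem of [DR] is included in its full generality.

## 5. Proof of Theorem C

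We first show that, for every integer $K\ge2$ and all $\lambda,\tau>0$,
$$\mathcal N(\lambda+C\tau;A)\le\mathcal N'(\lambda;A)+C\mathcal E_K(\tau;A)+C(\Lambda/\tau)^\varepsilon. \tag{5.1}$$
Here $\Lambda$ may depend on $K$, but $C$ does not. As in §4.2, we may assume that $\sigma_A$ has finite support in $\xi$.

Choose $\phi\in C_c^\infty((0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $[\frac1{2K},1-\frac1{2K}]$. The sets
$$\Gamma_l=\Big\{[\xi]:\operatorname{dist}\big(\log_2\langle\xi\rangle+l/K,\ \mathbb Z\big)<\tfrac1{2K}\Big\},\qquad l=0,\dots,K-1,$$
are disjoint. Choose $l$ so that $\Gamma_l$ contributes at most $K^{-1}\nu(\tau;A)$ to $\nu(\tau;A)$.

Apply §4.2 with $\psi=\phi(\cdot+l/K)$ and $I=(0,1)-l/K$. There are only $K$ possible cutoffs, so $\Lambda$ can be taken independent of $l$.

Put $\Theta=1-\sum_{j\ge0}\psi_j$. Its symbol is scalar, takes values in $[0,1]$, and vanishes outside $\Gamma_l$. Hence $\nu(\tau;A\Theta)\le K^{-1}\nu(\tau;A)$. By (F1), $A\Theta\in\Psi^m_{\rho,\delta}$. The constant $C$ in Theorem B does not depend on the seminorms of the symbol, so
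$$\mathcal N(C\tau;A\Theta)\le CK^{-1}\nu(\tau;A)+C(\Lambda/\tau)^\varepsilon. \tag{5.2}$$

All the intervals $I+j$ are disjoint, so we may take $\mathcal J=\{j\ge j_0\}$ in (4.4). Apply Proposition 3.4 with $\lambda+4\tau$ and $5\tau$ in place of $\lambda$ and $\tau$. Using (4.4) on both sides, we obtain
$$\begin{aligned}\mathcal N(\lambda+C\tau;A\Phi)&\le\sum_{j\ge j_0}\mathcal N'(\lambda+4\tau;W_j)+C\sum_{j\ge j_0}\mathcal E_K(5\tau;W_j)\\&\le\mathcal N'(\lambda;A)+C\mathcal E_K(\tau;A).\end{aligned}$$
Since $A=A\Phi+A\Theta+A\sum_{j<j_0}\psi_j$, this estimate, (5.2) and (4.3) prove (5.1).

Now fix $\varepsilon<\min(p,1)$. Regular variation gives $\lambda^{-\varepsilon}=o(w(\lambda))$ as $\lambda\to0$. By Theorem B, the two upper limits in Theorem C are either both finite or both infinite. Suppose that they are finite, and put $S=\limsup\nu(\lambda;A)/w(\lambda)$.

In (5.1), take $\tau=\eta\lambda$ with $\eta>0$ fixed. Divide by $w(\lambda)$ and let $\lambda\to0$:
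$$(1+C\eta)^{-p}\limsup\frac{\mathcal N}{w}\le\limsup\frac{\mathcal N'}{w}+CS\eta^{-p}\big(K^{-1}+K^{-p}\big).$$
The same inequality holds with both displayed upper limits replaced by lower limits. Let $K\to\infty$, and then $\eta\to0$. Since $\mathcal N$ and $\mathcal N'$ can be interchanged, the theorem follows. ∎

## 6. Sharpness

### Proof of Theorem D

Since $\Psi^m_{\rho,\rho}\subset\Psi^m_{\rho,\delta}$, we may assume $\delta=\rho$. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Step 1: matrices.** For a matrix $Y=(y_{lk})_{0\le l,k<d}$, put
$$|Y|_r^r=\sum_k\Big\|\sum_ly_{lk}e^{ilx}\Big\|_{L^r(\mathbb T)}^r.$$
Consider the ratio $\|Y\|_{\mathcal S_r}/|Y|_r$.

If $Y$ has one row of ones and is otherwise zero, the ratio is $d^{1/2-1/r}$. If $Y$ has a single non-zero column, the ratio is $\|f\|_{L^2}/\|f\|_{L^r}$, where $f$ can be any trigonometric polynomial up to modulation. The latter ratio is unbounded for $r<2$ and has infimum zero for $r>2$.

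So, for every $r\neq2$, the ratio takes both arbitrarily small and arbitrarily large values.

**Step 2: moving a matrix to high frequency.** Fix $\varphi\in C_c^\infty((-\frac12,\frac12))$ with $\varphi(0)=1$. For $R\ge1$, let
$$s=\lceil R^\rho\rceil,\qquad t=\lceil R^{1-\rho}\rceil,\qquad\kappa=t\sum_{v\in\mathbb Z}|\varphi(v/s)|^r\asymp R,$$
and define
$$\sigma_{Y,R}(x,\xi)=\kappa^{-1/r}\sum_{u=t}^{2t-1}\sum_{k,l=0}^{d-1}y_{lk}\,e^{i(l-k)sx}\,\varphi(\xi/s-du-k).$$
For each $u$ and each integer $v$ with $|v|<s/2$, the corresponding operator $A_{Y,R}$ acts as the matrix $\kappa^{-1/r}\varphi(v/s)Y$ on the span of
$$e^{i(s(du+k)+v)x},\qquad0\le k<d.$$
These spaces are mutually orthogonal, and $A_{Y,R}$ vanishes on the complement of their sum. Also, for each $\xi$, at most one pair $(u,k)$ contributes to the symbol. Hence
$$\|A_{Y,R}\|_{\mathcal S_r}=\|Y\|_{\mathcal S_r},\qquad\|\sigma_{Y,R}\|_r=|Y|_r .$$

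All frequencies involved lie in $[R/2,8dR]$. Each $x$-derivative costs a factor $O_Y(s)$, and each difference in $\xi$ gains a factor $O(s^{-1})$. So, for fixed $Y$, the symbols $\sigma_{Y,R}$ are bounded in $S^{-1/r}_{\rho,\rho}$. They therefore tend to zero in every $S^{-1/r+\varepsilon}_{\rho,\rho}$ as $R\to\infty$.

**Step 3: summation.** Choose $Y_i$ with $\|Y_i\|^r_{\mathcal S_r}\le2^{-i}$ and $|Y_i|_r=1$. Choose $R_i$ growing so fast that the frequency ranges are disjoint, and that the seminorms of $\sigma_{Y_i,R_i}$ in $S^{-1/r+1/i}_{\rho,\rho}$ with $|\alpha|+|\beta|\le i$ are at most $2^{-i}$.

Then $A=\sum_iA_{Y_i,R_i}$ lies in every $\Psi^{-1/r+\varepsilon}_{\rho,\rho}$. It belongs to $\mathcal S_r$, but $\|\sigma_A\|_r=\infty$.

Choosing instead $\|Y_i\|_{\mathcal S_r}=1$ and $|Y_i|_r^r\le2^{-i}$ disproves the other implication. ∎

### Proof of Theorem E

**The upper bound.** Fix $\delta<\theta'<\theta<\rho$, and choose $D\ge1$ with $D(\theta'-\delta)\ge m+n/2+n/r$. Use the partition of unity of §4.3, and take $c=h_*$ in §4.1. Write
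$$T=W_j,\qquad h=h_*2^{-j\theta},\qquad H=h_*2^{-j\theta'}.$$
By Lemma 4.1, both $H^D[T]_D$ and $[A\psi_j-T]_0$ are at most $\Lambda2^{-jn/r}$.

Suppose that $\lambda\ge\Lambda2^{-jn/r}$ and that $\|T_z\|>C_2\lambda$ for some $z$, where $C_2=C_2(G,D)$ is sufficiently large. Apply (3.3) at radius $H$ to the kernel of $T^z$. This gives
$$\|T_z\|\le C\sum_a\|T_{zg_ax}\|+C\lambda\qquad\text{for every }x\in b_H.$$
So for each $x\in b_H$, one of the points $zg_ax$ belongs to the set $Z=\{g:\|T_g\|>2C_0\lambda\}$. It follows that $|Z|\ge|b_H|/M$.

For $g\in Z$, Lemma 3.1 gives $L(2\lambda;T_g)>0$. By (2.2), the number $|b_h|L(2\lambda;T_g)$ is an integer, so it is at least one. Lemma 3.1 then gives $N(2\lambda;T_g)\ge(C_0|b_h|)^{-1}$. Integrating over $Z$, we obtain
$$C^{-1}(H/h)^n\le\nu(2\lambda;T)\le\nu(\lambda;A)\le\lambda^{-r}\|\sigma_A\|_r^r .$$
By Theorem A, $\|\sigma_A\|_r<\infty$. Hence $\lambda=O(2^{-jn(\theta-\theta')/r})$.

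It follows that $\sup_z\|T_z\|$, and therefore $\sup_z\|A_z\psi_j\|$, is $O(2^{-jn(\theta-\theta')/r})$. For each $\xi$, at most two of the cutoffs are non-zero, and for these $2^j\asymp\langle\xi\rangle$. Taking $\theta-\theta'$ close to $\rho-\delta$ proves the bound.

**The example.** Take $\varphi\in C_c^\infty(\mathbb R^n)$ supported in $\{|x|<1/4\}$, with $\varphi(0)=1$. For $x\in[-\pi,\pi]^n$ and $\xi\in\mathbb Z^n$, set
$$\sigma(x,\xi)=\sum_{j\ge1}j^{-2/r}\,2^{jm_0}\,\varphi(2^{j\delta}x)\,\varphi\big(2^{-j\rho}(\xi-2^je_1)\big).$$
The terms have disjoint supports in $\xi$, and $\sigma$ is a non-elliptic symbol in $S^{m_0}_{\rho,\delta}$. Moreover,
$$\|\sigma\|_r^r\le C\sum_jj^{-2}\,2^{j(rm_0-n\delta+n\rho)}=C\sum_jj^{-2}<\infty.$$
By Theorem A, the operator belongs to $\mathcal S_r$. Since $\sigma(0,2^je_1)=j^{-2/r}2^{jm_0}$, it belongs to no class of order less than $m_0$. As $m_0\ge-n/r$, this disproves the implication in [CCRT, Open Problem 1.4] for every pair $\delta<\rho$. ∎
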